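\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label={(\arabic*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\ba}{\mathbf a}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
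\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bz}{\mathbf z}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}

\title{The desingularization problem for higher-rank graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether a finitely aligned $k$-graph can be replaced by a row-finite $k$-graph without sources that has an equivalent groupoid.
For $k=1$ this is the Drinen--Tomforde desingularization.
The main result is that it is impossible in general for every $k\geq2$.
The counterexample has one vertex and infinitely many loops in exactly two colors.
On the other hand, we construct a desingularization of the same rank whenever deleting one color leaves only finitely many paths of each degree between any two vertices.
\end{abstract}

\maketitle

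\section{Introduction}

Higher-rank graphs provide combinatorial models for a large class of $C^*$-algebras and \'etale groupoids.
Kumjian and Pask \cite{KP00} developed their theory for row-finite graphs without sources.
Raeburn, Sims and Yeend \cite{RSY04} extended it to finitely aligned graphs, where a vertex may receive infinitely many edges or none.
The price is a more complicated set of relations and a path space containing paths of every degree.
Many results, such as the $K$-theory computations of Evans \cite{Ev08}, are formulated in the original setting.

In rank one, nothing is lost by staying in that setting.
Drinen and Tomforde \cite{DT05} showed that the algebra of any countable directed graph is a full corner in the algebra of a row-finite graph without sources.
Their construction respects the diagonal subalgebras \cite{Web14} and comes from an equivalence of groupoids \cite{CS15}.

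Farthing \cite{Far08} set the goal of finding an analogous procedure in higher rank.
She removed the sources from row-finite locally convex $k$-graphs.
Webster \cite{Web11} treated all row-finite $k$-graphs, showed that the construction again respects the diagonals, and pointed out that an analogue of the Drinen--Tomforde theorem was still missing.
Neither construction removes infinite receivers.
We know of no published result that does so in rank $k\geq2$, beyond applying \cite{DT05} to the factors of a product of directed graphs.

We call a row-finite $k$-graph without sources a \emph{desingularization} of a $k$-graph $\Lambda$ if the two graphs have equivalent groupoids.
This is the same as a stable isomorphism of their $C^*$-algebras that preserves the diagonals.
Our main result, Theorem \ref{t:counter}, is that for every $k\geq2$ there is a finitely aligned $k$-graph with no desingularization.
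It has a single vertex and infinitely many loops in two colors.

Two such colors are really needed.
Call $\Lambda$ \emph{tame} if, after the edges of some color are deleted, only finitely many paths of each degree join any two vertices.
Tame graphs may have infinite receivers in all colors, and every directed graph is tame.
Theorem \ref{t:desing} shows that every tame finitely aligned $k$-graph has a desingularization, and that its algebra is a full corner in the algebra of the new graph.
The construction changes the degrees by a matrix in $GL_k(\Z)$.
Some change of degrees is unavoidable by Proposition \ref{p:basis}.

Our construction resembles the extended graph of Bilich \cite[Sections 4.2 and 5]{Bil23}.
He splits each vertex of a row-finite graph into gap projections, indexed by the colors in which a path stops, and lets the edges move this index.
The Toeplitz algebra and its gauge-invariant quotients then become algebras of $k$-graphs.
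At an infinite receiver these projections do not belong to the algebra.
We use gap projections of finite sets of paths, placed at positions in $\Z^k$, and admit more paths as the position recedes.
The idea of admitting the edges gradually is that of Drinen and Tomforde, and our matrix units are relatives of those used for the core in \cite{RSY04}.
The new difficulty is that the factorization rules can carry a path from a remote position back to the origin.
For tame graphs we prevent this by confining the positions to a narrow cone.
In the counterexample it happens for every possible choice of degrees.

We stress one limitation.
Theorem \ref{t:counter} concerns equivalences that respect the diagonal, as those of \cite{DT05,Far08,Web11} do.
We do not decide whether the $C^*$-algebra of a $k$-graph that is not tame is always Morita equivalent to that of a row-finite $k$-graph in some other way.

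Section \ref{s:prelim} collects definitions and known results.
In Section \ref{s:extended} we attach an extended graph to a system of matrix units in a skew product.
Such systems are constructed for tame graphs in Section \ref{s:tame}.
Section \ref{s:counter} contains the counterexample.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
Bold letters stand for elements of $\Z^k$.
The order $\leq$ and the join $\vee$ are taken coordinatewise, and $\|\bm\|=\max_i|\bm_i|$.
The standard basis is $\one_1,\dots,\one_k$, and $\one$ is its sum.
We count $0$ as an element of $\N$.

\subsection{Higher-rank graphs}
A \emph{$k$-graph} is a countable category $\Lambda$ with a functor $d\colon\Lambda\to\N^k$ such that, whenever $d(\lambda)=\bm+\bn$, there is a unique factorization $\lambda=\mu\nu$ with $d(\mu)=\bm$ and $d(\nu)=\bn$.
We write $v\Lambda^{\bm}w$ for the set of paths of degree $\bm$ with range $v$ and source $w$, and omit a symbol when it is unrestricted.
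Paths of degree $\one_i$ are \emph{edges of color $i$}.
The graph is \emph{row-finite} if every $v\Lambda^{\bm}$ is finite and has \emph{no sources} if every $v\Lambda^{\bm}$ is nonempty.
It is \emph{finitely aligned} if all the sets
\[
\Lambda^{\min}(\mu,\lambda)=\{(\alpha,\beta):\mu\alpha=\lambda\beta,\ d(\mu\alpha)=d(\mu)\vee d(\lambda)\}
\]
are finite.

Let $\Lambda$ be finitely aligned.
Its path space $W_\Lambda$ consists of the paths $x$ of all degrees $d(x)\in(\N\cup\{\infty\})^k$.
We use the segments $x(\bm,\bn)$, the shifts $\sigma^{\bm}x$ and the concatenations $\lambda x$ as in \cite{Web11}.
Put $Z(\lambda)=\{\lambda x: x\in W_\Lambda,\ r(x)=s(\lambda)\}$.
For a finite set $F\subset s(\lambda)\Lambda$, put $Z(\lambda\setminus F)=Z(\lambda)\setminus\bigcup_{\zeta\in F}Z(\lambda\zeta)$.
These sets form a base of compact open sets for a locally compact Hausdorff topology \cite[Section 3]{Web11}.
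Note that
\begin{equation}\label{e:ext}
\{x\in Z(s(\mu)):\mu x\in Z(\lambda)\}=\bigcup_{(\alpha,\beta)\in\Lambda^{\min}(\mu,\lambda)}Z(\alpha)
\end{equation}
is compact and open.

A set $F\subset v\Lambda$ is \emph{exhaustive} if every $\mu\in v\Lambda$ has a common extension with some member of $F$.
A path $x$ is a \emph{boundary path} if each shift $\sigma^{\bm}x$ begins with a member of every finite exhaustive set at its range.
The boundary paths form a closed set $\partial\Lambda$ that meets every $Z(v)$ \cite{FMY05}.

\subsection{Groupoids}
All groupoids are second countable, Hausdorff and ample.
The images of a bisection $S$ under the source and range maps are written $\dom S$ and $\ran S$.
The set
\[
\cT_\Lambda=\{(\mu x,d(\mu)-d(\nu),\nu x):s(\mu)=s(\nu)=r(x)\}
\]
is such a groupoid with unit space $W_\Lambda$.
A base of compact open bisections is obtained by fixing $\mu$ and $\nu$ and letting $x$ run through a set $Z(s(\mu)\setminus F)$.
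The middle coordinate is the \emph{degree cocycle}.
The set $\partial\Lambda$ is invariant, and $G_\Lambda=\cT_\Lambda|_{\partial\Lambda}$ is the \emph{groupoid of $\Lambda$}.
The groupoid $C^*$-algebras of $\cT_\Lambda$ and $G_\Lambda$ are the Toeplitz algebra of $\Lambda$ and $C^*(\Lambda)$, and the \emph{diagonal} of $C^*(\Lambda)$ is $C_0(\partial\Lambda)$.
See \cite{FMY05,Yee07}.

If $\Gamma$ is row-finite without sources, then $\partial\Gamma$ is the space $\Gamma^\infty$ of paths of infinite degree in every color.
For such graphs, $Z(\gamma)$ denotes the cylinder in $\Gamma^\infty$.
The sets $Z(\gamma,\delta)=\{(\gamma\xi,d(\gamma)-d(\delta),\delta\xi):\xi\in Z(s(\gamma))\}$ form a base for $G_\Gamma$, and
\begin{equation}\label{e:refine}
Z(\gamma,\delta)=\bigsqcup_{\eta\in s(\gamma)\Gamma^{\bm}}Z(\gamma\eta,\delta\eta)\qquad(\bm\in\N^k).
\end{equation}

Let $\cR=\N\times\N$ be the pair groupoid.
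Two groupoids $G$ and $G'$ are equivalent if and only if $G\times\cR\cong G'\times\cR$ \cite[Theorem 2.1]{CRS17}.
A groupoid is equivalent to its restriction to any open set that meets every orbit.
Two groupoids with torsion-free abelian isotropy are isomorphic if and only if there is an isomorphism of their reduced $C^*$-algebras that identifies the algebras of functions on the unit spaces \cite[Theorem 3.3]{CRST21}.
Hence $G_\Lambda$ and $G_\Gamma$ are equivalent exactly when there is a diagonal-preserving isomorphism $C^*(\Lambda)\otimes\cK\cong C^*(\Gamma)\otimes\cK$; see also \cite{CR19}.

\begin{definition}
A \emph{desingularization} of a finitely aligned $k$-graph $\Lambda$ is a row-finite $k$-graph $\Gamma$ without sources such that $G_\Gamma$ is equivalent to $G_\Lambda$.
\end{definition}

\begin{lemma}\label{l:stab}
If $\Gamma$ is row-finite without sources, then $G_\Gamma\times\cR\cong G_{\Gamma'}$ for a row-finite graph $\Gamma'$ of the same rank without sources.
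\end{lemma}
\begin{proof}
Let $\Gamma'=\Gamma\times\N$ as a set.
For $d(\gamma)\neq\zero$, give $(\gamma,i)$ the range $(r(\gamma),i)$ and the source $(s(\gamma),0)$, and put $(\gamma,i)(\delta,0)=(\gamma\delta,i)$.
The factorization property is inherited from $\Gamma$.
The infinite paths are the pairs $(\xi,i)$, and $\sigma^{\bm}(\xi,i)=(\sigma^{\bm}\xi,0)$ for $\bm\neq\zero$.
This gives the isomorphism.
\end{proof}

\section{Extended graphs}\label{s:extended}

Let $G$ be a groupoid with unit space $X$ and let $c\colon G\to\Z^k$ be a continuous cocycle.
Fix a basis $\ba_1,\dots,\ba_k$ of $\Z^k$.
It generates a monoid $C\cong\N^k$, which we direct by its own algebraic order.

Consider the groupoid $H=\Z^k\times G\times\Z^k$ with unit space $X\times\Z^k$, in which $(\bp,g,\bq)$ has range $(r(g),\bp)$ and source $(s(g),\bq)$.
It carries the cocycle
\[
\hat c(\bp,g,\bq)=c(g)+\bp-\bq,
\]
whose kernel $H_0$ is the skew product of $G$ by $c$.
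The open bisections $T_{\bm}=\{(\bp+\bm,x,\bp):x\in X,\ \bp\in\Z^k\}$ form a copy of $\Z^k$, and $\hat c=\bm$ on $T_{\bm}$.
Conjugation by $T_{\bm}$ is the translation $\alpha_{\bm}(\bp,g,\bq)=(\bp+\bm,g,\bq+\bm)$.

\begin{definition}\label{d:markov}
A \emph{Markov system} for $(G,c,C)$ is a family $\cE$ of pairwise disjoint nonempty compact open bisections of $H_0$ with the following properties.
\begin{enumerate}[label=(M\arabic*)]
\item There is a family $\cA$ of subsets of $X\times\Z^k$, called \emph{atoms}, with an equivalence relation $\approx$, such that $\cE=\{E(A,B):A\approx B\}$.
Here $\ran E(A,B)=A$, $\dom E(A,B)=B$, $E(A,A)=A$, and $E(A,B)E(B,B')=E(A,B')$.
\item For $\bm\in C$ and $E\in\cE$, the set $\alpha_{-\bm}(E)$ is a union of members of $\cE$.
\item The sets $\alpha_{\bm}(E)$ with $\bm\in C$ and $E\in\cE$ form a base for the topology of $H_0$.
\end{enumerate}
\end{definition}

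The unions in (M2) are finite by compactness, and $\cE$ is countable.
If $X'\subset X$ is closed and invariant, then the nonempty restrictions of the members of $\cE$ form a Markov system for $G|_{X'}$.
For related descriptions of higher-rank graphs in terms of subshifts, see \cite{ES18}.

Given a Markov system, choose one representative from each class of atoms.
We define the \emph{extended graph} $\Gamma$ as a set of bisections of $H$.
Its vertices are the atoms.
For $\bm\in C\setminus\{\zero\}$, the paths of degree $\bm$ are the bisections
\[
\gamma=T_{\bm}E(A,B)
\]
such that $B$ is a representative and $\ran\gamma=\alpha_{\bm}(A)$ lies in an atom.
That atom is $r(\gamma)$, and $s(\gamma)=B$.
By (M2), the set $\alpha_{\bm}(A)$ lies in any atom that it meets.

\begin{proposition}\label{p:graph}
Under multiplication of bisections, $\Gamma$ is a row-finite $k$-graph without sources, with degrees in $C\cong\N^k$.
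\end{proposition}
\begin{proof}
Let $v$ be an atom and let $\bm\in C$.
The paths in $v\Gamma^{\bm}$ correspond to the atoms contained in $\alpha_{-\bm}(v)$.
Therefore
\begin{equation}\label{e:partition}
v=\bigsqcup_{\gamma\in v\Gamma^{\bm}}\ran\gamma
\end{equation}
is a finite partition into nonempty sets.
In particular, $v\Gamma^{\bm}$ is finite and nonempty.

Let $\gamma=T_{\bm}E(A,B)$ and $\gamma'=T_{\bm'}E(A',B')$ have nonzero degrees, with $r(\gamma')=B$.
The bisection $\alpha_{-\bm'}(E(A,B))$ is a union of members of $\cE$, and its domain contains $A'$.
So it contains exactly one member of the form $E(A'',A')$, and
\[
\gamma\gamma'=T_{\bm+\bm'}\,\alpha_{-\bm'}(E(A,B))\,E(A',B')=T_{\bm+\bm'}E(A'',B').
\]
Since $\ran\gamma\gamma'\subset\ran\gamma$, this is a path of degree $\bm+\bm'$ from $s(\gamma')$ to $r(\gamma)$.
The vertices act as identities, so $\Gamma$ is a category.

Applying \eqref{e:partition} twice, we see that the sets $\ran\gamma\gamma'$ with $\gamma\in v\Gamma^{\bm}$ and $\gamma'\in s(\gamma)\Gamma^{\bm'}$ partition $v$ into nonempty sets.
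Comparing with \eqref{e:partition} for $\bm+\bm'$, we find that each path in $v\Gamma^{\bm+\bm'}$ equals $\gamma\gamma'$ for exactly one such pair.
\end{proof}

\begin{theorem}\label{t:extended}
The union $Y$ of the atoms meets every orbit of $H$.
There is an isomorphism $G_\Gamma\cong H|_Y$ that takes $Z(\gamma,\delta)$ to $\gamma\delta^{-1}$ and the degree cocycle to $\hat c$.
\end{theorem}
\begin{proof}
By (M3), every unit has a translate in $Y$.
This proves the first claim.

Let $\xi\in\Gamma^\infty$.
The nonempty compact sets $\ran\xi(\zero,\bm)$ decrease with $\bm\in C$, so they have a common point $y$.
By (M3), every neighborhood of $y$ contains a set $\alpha_{\bm}(A)\ni y$ with $A$ an atom.
This set equals $\ran\xi(\zero,\bm)$, because atoms are disjoint.
So the sets $\ran\xi(\zero,\bm)$ form a neighborhood base at $y$, and we may put $\chi(\xi)=y$.
By \eqref{e:partition}, $\chi\colon\Gamma^\infty\to Y$ is a bijection with $\chi(Z(\gamma))=\ran\gamma$.
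Hence it is a homeomorphism.
The bisection $\gamma$ moves $\chi(\xi)$ to $\chi(\gamma\xi)$.

Send $(\gamma\xi,d(\gamma)-d(\delta),\delta\xi)$ to the element of $\gamma\delta^{-1}$ with source $\chi(\delta\xi)$.
This element does not change when an initial segment of $\xi$ is moved into $\gamma$ and $\delta$.
Any two presentations of an element of $G_\Gamma$ can be made equal in this way, and presentations of two composable elements can be made to share their middle path.
So we obtain a homomorphism, which carries the degree cocycle to $\hat c$.
It maps $Z(\gamma,\delta)$ homeomorphically onto $\gamma\delta^{-1}$.
It is injective, since an element of $G_\Gamma$ is determined by its range, degree and source.

Finally, let $h\in H|_Y$ and $\bn=\hat c(h)$.
By (M3) and (M2), for large $\bm\in C$ the element $T_{-\bm}hT_{\bm-\bn}=\alpha_{-\bm}(hT_{-\bn})$ lies in some $E(A,A')$.
Choose $\bm$ so that also $\bm,\bm-\bn\in C\setminus\{\zero\}$, and let $B$ be the representative of $A$.
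The sets $\alpha_{\bm}(A)$ and $\alpha_{\bm-\bn}(A')$ contain $r(h)$ and $s(h)$, so they lie in atoms.
Thus $\gamma=T_{\bm}E(A,B)$ and $\delta=T_{\bm-\bn}E(A',B)$ are paths, and $h\in\gamma\delta^{-1}$.
\end{proof}

\section{Tame graphs}\label{s:tame}

\begin{definition}
A $k$-graph $\Lambda$ is \emph{tame} if there is a color $i$ such that $v\Lambda^{\bm}w$ is finite for all vertices $v,w$ and all $\bm$ with $\bm_i=0$.
\end{definition}

This holds if all the sets $v\Lambda^{\bm}w$ are finite, and also if every vertex receives only finitely many edges of colors other than $i$.
The second case covers all $1$-graphs and all row-finite graphs.

In this section, $\Lambda$ is finitely aligned and tame with $i=1$.
We apply Section \ref{s:extended} to $\cT_\Lambda$ and its degree cocycle.
We require all coordinates of the basis vectors to be strictly positive.
One such basis is $\ba_1=\one$ and $\ba_j=\one+\one_j$ for $j\geq2$.

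\subsection{Letters and patterns}
A \emph{configuration} is a pair $(x,\bp)\in W_\Lambda\times\Z^k$, and $\bp$ is its \emph{position}.
For $s(\mu)=r(x)$ we write
\[
[\mu,\bt]x=(\mu x,\bt-d(\mu)).
\]
The groupoid $H_0$ is the equivalence relation formed by the pairs $([\mu,\bt]x,[\nu,\bt]x)$.

List the paths of $\Lambda$ as $\lambda_1,\lambda_2,\dots$ and put $\ba=\ba_1+\dots+\ba_k$.
The elements of
\[
\cL=\{(\lambda_n,\bq):n\geq1,\ \bq\in-n\ba-C\}
\]
are called \emph{letters}.
They have three properties.
\begin{enumerate}[label=(L\arabic*)]
\item Every letter $(\lambda,\bq)$ has $\bq\leq\zero$, and for each $\bz$ only finitely many letters have $\bq\not\leq\bz$.
\item If $(\lambda,\bq)$ is a letter and $\bm\in C$, then $(\lambda,\bq-\bm)$ is a letter.
\item For any $\lambda$ and $\bq$, the pair $(\lambda,\bq-\bm)$ is a letter for all large $\bm\in C$.
\end{enumerate}
The last two are immediate.
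The first follows from $n\ba+\sum_jc_j\ba_j\geq(n+\sum_jc_j)\one$, and it is the only place where positivity of the basis is used.

A letter $(\lambda,\bq)$ defines a \emph{move} between $(x,\bq)$ and $(\lambda x,\bq-d(\lambda))$ for each $x\in Z(s(\lambda))$.
Let $Y$ be the set of configurations that take part in some move.
The moves generate an equivalence relation on $Y$, and the word \emph{class} refers to this relation.

\begin{lemma}\label{l:tail}
Let $\bt$ be the join of the positions occurring in a class.
There are a unique path $x$ and a unique set $K\subset\Lambda r(x)$ such that the class is $\{[\mu,\bt]x:\mu\in K\}$.
The moves inside it are those between $[\mu,\bt]x$ and $[\lambda\mu,\bt]x$, where $\mu\in K$, $s(\lambda)=r(\mu)$ and $(\lambda,\bt-d(\mu))\in\cL$.
\end{lemma}
\begin{proof}
The join exists because all positions in $Y$ are at most $\zero$.
For a configuration $(y,\bp)$, the vector $\bp+d(y)$ is unchanged by moves.
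It therefore dominates all positions in the class, and hence $\bt$.
So $x=\sigma^{\bt-\bp}y$ is defined on the class.
It is also unchanged by moves, since a letter $(\lambda,\bq)$ used in the class has $\bq\leq\bt$.
Both statements follow.
\end{proof}

We call $\kappa=(\bt,K)$ the \emph{pattern} of the class and $x$ its \emph{tail}.

\begin{lemma}\label{l:finite}
For every pattern $(\bt,K)$ and every $\bm\in\N^k$, the set $K\cap\Lambda^{\bm}$ is finite.
\end{lemma}
\begin{proof}
For $\mu\in K$ with $d(\mu)_1\geq l$, let $\tau_l(\mu)$ be the final segment of $\mu$ of degree $l\one_1$.
Let $N_l$ be the set of these segments.

First suppose that $N_l$ is finite and $\bm_1=l$.
Each $\mu\in K\cap\Lambda^{\bm}$ takes part in a move by a letter $(\lambda,\bq)$ with $\bq\geq\bt-\bm$, and $r(\mu)$ is $r(\lambda)$ or $s(\lambda)$.
By (L1), there are finitely many possibilities for $r(\mu)$.
Write $\mu=\mu'\tau_l(\mu)$.
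Then $d(\mu')$ is fixed with first coordinate zero, and both endpoints of $\mu'$ lie in finite sets.
By tameness, $K\cap\Lambda^{\bm}$ is finite.

It remains to show by induction that every $N_l$ is finite.
The set $N_0$ is a single vertex.
Let $l\geq1$ and fix $\mu_0\in K$.
Given $\mu\in K$ with $d(\mu)_1\geq l$, choose a chain of moves from $\mu_0$ to $\mu$.
A move between two paths whose degrees have first coordinate at least $l$ preserves $\tau_l$.
So either $\tau_l(\mu)=\tau_l(\mu_0)$, or the chain contains a last path $\nu$ with $d(\nu)_1<l$.
In the second case $\tau_l(\mu)=\tau_l(\lambda\nu)$ for a letter $(\lambda,\bq)$ with $\bq=\bt-d(\nu)$.
Since $\bq_1>\bt_1-l$, there are finitely many such letters by (L1).
For each of them, $\nu$ lies in $K\cap\Lambda^{\bt-\bq}$, which is finite by the induction hypothesis and the previous paragraph.
\end{proof}

\subsection{Gap sets}
For a pattern $\kappa=(\bt,K)$ with $K\subset\Lambda w$, let $O_\kappa\subset Z(w)$ be the set of all tails of classes with pattern $\kappa$.

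\begin{lemma}\label{l:gap}
A path $x\in Z(w)$ lies in $O_\kappa$ if and only if the following holds:
\begin{equation}\label{e:gap}
\parbox{0.85\textwidth}{if $\mu\in K$, $(\lambda,\bq)\in\cL$, $\bq-d(\lambda)=\bt-d(\mu)$ and $\mu x\in Z(\lambda)$, then $\lambda$ is an initial segment of $\mu$.}
\end{equation}
The set $O_\kappa$ is compact and open.
\end{lemma}
\begin{proof}
Fix $x_0\in O_\kappa$ and consider the set $Q=\{[\mu,\bt]x:\mu\in K\}$.
By Lemma \ref{l:tail}, every move in the class with tail $x_0$ remains a move when $x_0$ is replaced by $x$.
So $Q$ lies in one class, and $x\in O_\kappa$ exactly when no move leaves $Q$.

A move that adds a letter to $\mu$, or deletes an initial segment of $\mu$, is available for $x_0$ as well.
Such a move stays in $Q$.
The remaining moves delete a letter $(\lambda,\bq)$ with $d(\lambda)\not\leq d(\mu)$.
They arrive at the position $\bq\not\leq\bt$, so they leave $Q$.
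Condition \eqref{e:gap} says that there are none.

Only letters with $\bq\not\leq\bt$ can violate \eqref{e:gap}.
There are finitely many of them by (L1), and each involves finitely many $\mu$ by Lemma \ref{l:finite}.
By \eqref{e:ext}, $O_\kappa=Z(w\setminus F)$ for a finite set $F$.
\end{proof}

\begin{proposition}\label{p:markov}
The sets
\[
E_\kappa(\mu,\nu)=\{([\mu,\bt]x,[\nu,\bt]x):x\in O_\kappa\},
\]
where $\kappa=(\bt,K)$ is a pattern and $\mu,\nu\in K$, form a Markov system.
\end{proposition}
\begin{proof}
They are compact open bisections by Lemma \ref{l:gap}.
They are disjoint because a class determines its pattern and its tail.
Property (M1) holds with the atoms $[\mu,\bt]O_\kappa$, two atoms being equivalent when they come from the same pattern.

To prove (M2), let $x\in O_\kappa$ and $\bm\in C$.
By (L2), the configurations $[\rho,\bt-\bm]x$ with $\rho\in K$ lie in one class.
Let $\kappa'=(\bt',K')$ be its pattern and $x'$ its tail.
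Then $\bt'\geq\bt-\bm$.
Hence $x=\eta x'$ with $d(\eta)=\bt'-\bt+\bm$, and $K\eta\subset K'$.

We claim that $\eta O_{\kappa'}\subset O_\kappa$.
Let $y\in O_{\kappa'}$.
Suppose that $\rho\in K$, $(\lambda,\bq)\in\cL$, $\bq-d(\lambda)=\bt-d(\rho)$ and $\rho\eta y\in Z(\lambda)$.
Apply \eqref{e:gap} to $\kappa'$, the path $\rho\eta$ and the letter $(\lambda,\bq-\bm)$.
It shows that $\lambda$ is an initial segment of $\rho\eta$, so $\rho x\in Z(\lambda)$.
Now \eqref{e:gap} for $x$ shows that $\lambda$ is an initial segment of $\rho$.
This proves the claim.
Therefore $E_{\kappa'}(\mu\eta,\nu\eta)$ lies in $\alpha_{-\bm}(E_\kappa(\mu,\nu))$ and contains $([\mu,\bt-\bm]x,[\nu,\bt-\bm]x)$.
Since $x$ was arbitrary, (M2) follows.

For (M3), take any $h=([\mu,\bt]x,[\nu,\bt]x)$ and a basic neighborhood
\[
U=\{([\mu,\bt]y,[\nu,\bt]y):y\in Z(s(\mu)\setminus F)\}
\]
of $h$.
By (L3), choose $\bm\in C$ such that $(\mu,\bt-\bm)$, $(\nu,\bt-\bm)$ and all $(\zeta,\bt-\bm+d(\zeta))$ with $\zeta\in F$ are letters.
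Then $(x,\bt-\bm)$, $[\mu,\bt-\bm]x$ and $[\nu,\bt-\bm]x$ lie in one class, with pattern $\kappa'=(\bt',K')$ and tail $x'$.
As before, $x=\eta x'$ and $\eta,\mu\eta,\nu\eta\in K'$.
Suppose that $\eta y\in Z(\zeta)$ for some $y\in O_{\kappa'}$ and $\zeta\in F$.
Then $\zeta$ is an initial segment of $\eta$ by \eqref{e:gap}, which contradicts $x\notin Z(\zeta)$.
Hence $h\in\alpha_{\bm}(E_{\kappa'}(\mu\eta,\nu\eta))\subset U$.
\end{proof}

\begin{remark}
For a row-finite graph, one could instead take $C=\N^k$ and let every $(\lambda,\bq)$ with $\bq\leq\zero$ be a letter.
The patterns would then be $(\bt,\Lambda w)$ with $\bt\leq\zero$.
The corresponding set of tails consists of the paths at $w$ with no edge of a color in $F=\{i:\bt_i<0\}$.
Its characteristic function is the gap projection $Q^F$ of \cite{Bil23}, cut down to $w$.
\end{remark}

\begin{theorem}\label{t:desing}
Let $\Lambda$ be a tame finitely aligned $k$-graph, and let $X\subset W_\Lambda$ be nonempty, closed and invariant.
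Let $M\in GL_k(\Z)$ have strictly positive entries.
There are a row-finite $k$-graph $\Gamma$ without sources and a set $V\subset\Gamma^0$ such that $V\Gamma^\infty$ meets every orbit and
\[
\cT_\Lambda|_X\cong G_\Gamma|_{V\Gamma^\infty}.
\]
Under this isomorphism, the degree cocycle of $\Lambda$ is cohomologous to $M$ times the degree cocycle of $\Gamma$.
In particular, $\Lambda$ has a desingularization.
\end{theorem}
\begin{proof}
Take the columns of $M$ as the basis, and restrict the Markov system of Proposition \ref{p:markov} to $X$.
Let $\Gamma$ be its extended graph.
For each $v\in\Lambda^0$, choose a letter $(v,\bp_v)$.
The set
\[
Y_0=\bigcup_{v\in\Lambda^0}(Z(v)\cap X)\times\{\bp_v\}
\]
is covered by atoms.
Every atom lies in a single set $Z(v)\times\{\bp\}$, so $Y_0$ is the union of a set $V$ of atoms.

The projection $Y_0\to X$ is a homeomorphism.
Hence $Y_0$ meets every orbit of $H$, and $(\bp,g,\bq)\mapsto g$ is an isomorphism $H|_{Y_0}\cong\cT_\Lambda|_X$.
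On this restriction, $\hat c$ differs from the degree cocycle by the coboundary of $x\mapsto\bp_{r(x)}$.
Now apply Theorem \ref{t:extended} and identify $C$ with $\N^k$ by means of $M$.
The last statement is the case $X=\partial\Lambda$.
\end{proof}

\begin{corollary}
Let $\Lambda$ be a tame finitely aligned $k$-graph.
Then $C^*(\Lambda)$ is isomorphic to a full corner $PC^*(\Gamma)P$, where $\Gamma$ is a row-finite $k$-graph without sources and $P$ is a sum of vertex projections.
The isomorphism preserves the diagonals, and the Kumjian--Pask algebras of $\Lambda$ and $\Gamma$ over any unital commutative ring are Morita equivalent.
The Toeplitz algebra of $\Lambda$ is also such a corner, for another $\Gamma$.
\end{corollary}
\begin{proof}
Use Theorem \ref{t:desing} with $X=\partial\Lambda$ or $X=W_\Lambda$, and let $P$ be the characteristic function of $V\Gamma^\infty$.
Kumjian--Pask algebras are the Steinberg algebras of the graph groupoids \cite{CP17}, and equivalent groupoids have Morita equivalent Steinberg algebras \cite{CS15}.
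\end{proof}

\section{A graph without a desingularization}\label{s:counter}

\subsection{Depths of bisections}
Let $\Gamma$ be a row-finite $k$-graph without sources, and let $G$ be the restriction of $G_\Gamma$ to a compact open set.
In this section, $c$ denotes the degree cocycle of $\Gamma$.
For a compact open bisection $S\subset G$, put
\[
D(S)=\{\bn\in\N^k:S\text{ is a union of sets }Z(\gamma,\delta)\text{ with }d(\delta)=\bn\}.
\]
By \eqref{e:refine}, this set is nonempty and upward closed.
The set $c(S)$ is finite.

\begin{lemma}\label{l:depth}
Let $S$ and $S'$ be compact open bisections of $G$, and suppose that $\bn+c(S')\subset D(S)$.
\begin{enumerate}
\item If $\bn\in D(S')$, then $\bn\in D(SS')$.
\item If $\bn\in D(SS')$ and $\ran S'\subset\dom S$, then $\bn\in D(S')$.
\end{enumerate}
Moreover, for any $\bn$ and $b$, only finitely many compact open bisections $S\subset G$ satisfy $\bn\in D(S)$ and $\|c\|\leq b$ on $S$.
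\end{lemma}
\begin{proof}
Let $h\in S$ and $h'\in S'$ be composable.
Choose $Z(\beta,\gamma)\subset S$ containing $h$, with $d(\gamma)=\bn+c(h')$.

In case (1), choose $Z(\gamma',\delta)\subset S'$ containing $h'$, with $d(\delta)=\bn$.
The paths $\gamma$ and $\gamma'$ are initial segments of $s(h)=r(h')$ of equal degree, so they coincide.
Thus $hh'\in Z(\beta,\delta)\subset SS'$.

In case (2), every $h'\in S'$ is composable with some $h\in S$.
Choose $Z(\beta',\delta)\subset SS'$ containing $hh'$, with $d(\delta)=\bn$.
The paths $\beta$ and $\beta'$ are initial segments of $r(h)$ of degree $\bn+c(h')+c(h)$, so they coincide.
Thus $h'\in Z(\gamma,\delta)\subset S^{-1}SS'=S'$.

For the last statement, note that the unit space of $G$ meets only finitely many cylinders $Z(v)$.
By row-finiteness, only finitely many sets $Z(\gamma,\delta)\subset G$ have $d(\delta)=\bn$ and $d(\gamma)\leq\bn+b\one$.
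\end{proof}

Now suppose that $G$ is identified with $G_\Lambda$, where $\Lambda$ is finitely aligned with one vertex.
Write $X=\partial\Lambda$.
Each $\lambda\in\Lambda$ gives a bisection and a continuous function
\[
S_\lambda=\{(\lambda x,d(\lambda),x):x\in X\},\qquad c_\lambda(x)=c(\lambda x,d(\lambda),x).
\]
We have $S_\lambda S_\mu=S_{\lambda\mu}$ and $c_{\lambda\mu}(x)=c_\lambda(\mu x)+c_\mu(x)$.
Abbreviate $D(S_\lambda)$ to $D(\lambda)$.
The two parts of Lemma \ref{l:depth} combine into the following rule for a relation $\lambda\mu=\nu\rho$:
\begin{equation}\label{e:rule}
\bn\in D(\rho),\quad \bn+c_\rho(X)\subset D(\nu),\quad \bn+c_\mu(X)\subset D(\lambda)
\quad\Longrightarrow\quad \bn\in D(\mu).
\end{equation}

\subsection{The graph}
Take one vertex, blue loops $e,e',e_1,e_2,\dots$ of color $1$, and red loops $f,f',f_1,f_2,\dots$ of color $2$.
For every $j\geq1$, impose the relations
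\begin{equation}\label{e:relations}
e'f_j=f_je_j,\qquad e_jf_j=f'e_j,\qquad e_jf'=f_je'.
\end{equation}
Let $\beta\rho=\rho\beta$ for every blue edge $\beta$ and red edge $\rho$ such that $\beta\rho$ is not one of these left-hand sides.
In particular, $e$ commutes with all red edges and $f$ commutes with all blue edges.

The relations permute the pairs $(e',f_j)$, $(e_j,f_j)$, $(e_j,f')$ cyclically and fix all other pairs.
So they give a bijection between blue-red and red-blue words of length two, and hence define a $2$-graph $\Lambda_2$ \cite{HRSW13}.

By inspection, for every blue $\beta$ and red $\rho$, exactly one relation has its two sides beginning with $\beta$ and $\rho$.
Filling in a rectangle square by square, we see that a blue path and a red path have exactly one minimal common extension.
Two arbitrary paths with a common extension agree up to the meet of their degrees.
After that segment is deleted, either one of them is the vertex, or one is blue and the other is red.
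So $\Lambda_2$ is finitely aligned.

For $k\geq2$, let $\Lambda=\Lambda_2\times\N^{k-2}$.
This is a finitely aligned $k$-graph with one loop $u_i$ of each color $i\geq3$.
The set $\{u_i\}$ is exhaustive, so every boundary path has infinite degree in color $i$.
As $u_i$ is central, $u_ix=x$ for all $x\in X$.
Thus $S_{u_i}$ is invertible, and $S_\lambda$, $c_\lambda$ and \eqref{e:rule} extend to all $\lambda\in\Lambda_2\times\Z^{k-2}$.

The \emph{blue row} and \emph{red column} of $x\in X$ are its longest initial segments of color $1$ and of color $2$.
Let $X_e=X\cap\bigcap_lZ(e^l)$.
Since $e$ commutes with the red edges, $ex$ has the same red column as $x$, and a point of $X_e$ is determined by its red column.
It follows that $e$ fixes $X_e$ pointwise.
By compactness, the limit $\pi_e(x)=\lim_le^lx$ exists.
It is the point of $X_e$ with the same red column as $x$.
Define $X_f$ and $\pi_f$ symmetrically.

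The intersection $X_e\cap X_f$ is a single point $x_0$, and the sets $(ef)^lX$ form a neighborhood base at $x_0$.
We have $\pi_f(X_e)=\pi_e(X_f)=\{x_0\}$.
The isotropy group at $x_0$ is $\{(x_0,\bn,x_0):\bn\in\Z^k\}$.

\subsection{Bounds on the cocycle}
Suppose that this groupoid $G_\Lambda$ is identified with a restriction $G$ of $G_\Gamma$ as above.
We know nothing in advance about the cocycle $c$, so we first derive bounds on it from the relations.
Since $c$ is injective on isotropy groups, the homomorphism
\[
\varphi\colon\Z^k\to\Z^k,\qquad\varphi(\bn)=c(x_0,\bn,x_0),
\]
is injective.

\begin{lemma}\label{l:bounds}
There is $b\in\N$ such that, for all $x\in X$,
\begin{enumerate}
\item $\|c_\omega(x)-\varphi(d(\omega))\|\leq b$ whenever $\omega=e^lu$ or $\omega=f^lu$, with $l\in\N$ and $u\in\Z^{k-2}$;
\item $\|c_{e_j}(x)\|\leq b$ and $\|c_{f_j}(x)\|\leq b$ for all $j$.
\end{enumerate}
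\end{lemma}
\begin{proof}
If $\lambda$ commutes with $\mu$ and $\lambda y=y$, then the cocycle identity gives $c_\lambda(\mu y)=c_\lambda(y)$.
Take $\lambda=u_i$ and $\mu=(ef)^l$, and let $l\to\infty$.
This shows that $c_{u_i}$ is the constant $\varphi(\one_i)$.

Next take $\lambda=e$, $\mu=f^l$ and $y\in X_e$.
This shows that $c_e=\varphi(\one_1)$ on $X_e$.
The function $c_e$ is locally constant, so by compactness it has this value on $e^LX$ for some $L$.
Since $c_{e^l}(x)=\sum_{i<l}c_e(e^ix)$, the difference $c_{e^l}(x)-l\varphi(\one_1)$ is bounded uniformly in $l$ and $x$.
The same argument applies to $f$.
So (1) holds with some constant $b_0$.

The relation $e^lf_j=f_je^l$ gives
\[
c_{f_j}(e^lx)-c_{f_j}(x)=c_{e^l}(f_jx)-c_{e^l}(x).
\]
The right-hand side has norm at most $2b_0$.
Letting $l\to\infty$, and then exchanging the colors, we obtain
\begin{equation}\label{e:proj}
\|c_{f_j}(\pi_ex)-c_{f_j}(x)\|\leq2b_0,\qquad \|c_{e_j}(\pi_fx)-c_{e_j}(x)\|\leq2b_0.
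\end{equation}

Let $y\in X_e$.
Then $f_jy\in X_e$ as well, so $\pi_f(y)=\pi_f(f_jy)=x_0$.
By \eqref{e:proj}, $\|c_{e_j}(y)-c_{e_j}(f_jy)\|\leq4b_0$.
The relation $e_jf_j=f'e_j$ gives
\[
c_{f_j}(y)=c_{f'}(e_jy)+c_{e_j}(y)-c_{e_j}(f_jy).
\]
Together with \eqref{e:proj}, this yields $\|c_{f_j}(x)\|\leq\max_X\|c_{f'}\|+6b_0$ for every $x\in X$.
The bound for $c_{e_j}$ follows in the same way from $f_je_j=e'f_j$, using $y\in X_f$.
\end{proof}

\begin{lemma}\label{l:positive}
There are $\bn\in\Z^k$ and an integer $N\geq1$ such that $\varphi(\bn)=N\one$ and $\bn_1,\bn_2\geq0$.
\end{lemma}
\begin{proof}
The image of $\varphi$ has finite index, so $\varphi(\bn)=N\one$ for some $\bn$ and some $N\geq1$.
Let $\xi\in\Gamma^\infty$ correspond to $x_0$.
Then $\sigma^{\bp+N\one}\xi=\sigma^{\bp}\xi$ for all large $\bp$.
For these $\bp$, the bisections
\[
Z\bigl(\xi(\zero,\bp+N\one),\xi(\zero,\bp)\bigr)
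\]
form a neighborhood base at $(x_0,\bn,x_0)$, and each of them maps its domain into itself.

Write $\bn=d(\lambda)-d(\mu)$, where $\lambda$ and $\mu$ are words in $e,f,u_3,\dots,u_k$.
The bisection $S=S_\lambda S_\mu^{-1}$ contains $(x_0,\bn,x_0)$.
By the previous paragraph, $S$ maps some neighborhood $O\subset\dom S$ of $x_0$ into itself.

Let $\ell(x)\in\N\cup\{\infty\}$ be the number of letters $e$ at the start of the blue row of $x$.
Multiplication by $e$ increases $\ell$ by one, while $f$ and the $u_i$ preserve it.
So $S$ adds $\bn_1$ to $\ell$.
For large $l$, the set $O$ contains the point $e^lf^le'x_0$, at which $\ell=l$.
Iterating $S$ gives $l+i\bn_1\geq0$ for all $i\in\N$, and hence $\bn_1\geq0$.
The proof that $\bn_2\geq0$ is symmetric.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{t:counter}
Let $k\geq2$ and $\Lambda=\Lambda_2\times\N^{k-2}$.
Let $\Gamma$ be a tame finitely aligned graph of rank at most $k$, for instance a row-finite one.
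Then $G_\Lambda$ is not equivalent to the restriction of $G_\Gamma$ to any open set.
In particular, $\Lambda$ has no desingularization.
\end{theorem}
\begin{proof}
Suppose otherwise.
The isotropy groups of the groupoid of an $l$-graph embed in $\Z^l$, and the isotropy group at $x_0$ is $\Z^k$.
So $\Gamma$ has rank $k$.
By Theorem \ref{t:desing}, we may assume that $\Gamma$ is row-finite without sources.
The equivalence identifies $G_\Lambda$ with the restriction of $G_\Gamma\times\cR$ to a compact open set.
By Lemma \ref{l:stab}, we may therefore assume that we are in the situation of the previous subsection.

Take $b$ from Lemma \ref{l:bounds} and $\bn,N$ from Lemma \ref{l:positive}.
After replacing $\bn$ by a multiple, we have $N>4b$.
Put
\[
\omega_1=e^{\bn_1}u_3^{\bn_3}\cdots u_k^{\bn_k},\qquad\omega_2=f^{\bn_2},\qquad\bs_i=\varphi(d(\omega_i)).
\]
Then $\bs_1+\bs_2=N\one$.
Choose $L$ such that $L\one$ lies in $D(\omega_1)$, $D(\omega_2)$, $D(e')$ and $D(f')$.
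None of these choices depends on $j$.

We apply \eqref{e:rule} to the four relations
\[
e_jf_j=f'e_j,\qquad\omega_2e_j=e_j\omega_2,\qquad f_je_j=e'f_j,\qquad\omega_1f_j=f_j\omega_1.
\]
Using Lemma \ref{l:bounds} and the fact that the sets $D(\cdot)$ are upward closed, we obtain, for all $\bp\geq(L+b)\one$,
\begin{align*}
\bp-b\one\in D(e_j)&\ \Longrightarrow\ \bp\in D(f_j),\\
\bp+\bs_2-b\one\in D(e_j)&\ \Longrightarrow\ \bp\in D(e_j),\\
\bp-b\one\in D(f_j)&\ \Longrightarrow\ \bp\in D(e_j),\\
\bp+\bs_1-b\one\in D(f_j)&\ \Longrightarrow\ \bp\in D(f_j).
\end{align*}

Let $R=L+4b+\|\bs_2\|$ and $\bq\geq R\one$.
Use these four implications at the points
\[
\bq,\qquad\bq-b\one,\qquad\bq+\bs_2-2b\one,\qquad\bq+\bs_2-3b\one,
\]
respectively.
All four points are at least $(L+b)\one$, and the conclusion of each implication is the hypothesis of the one above it.
We get
\[
\bq+(N-4b)\one\in D(f_j)\ \Longrightarrow\ \bq\in D(f_j).
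\]
The set $D(f_j)$ contains all large multiples of $\one$, and $N-4b>0$.
By downward induction, $R\one\in D(f_j)$ for every $j$.

The bisections $S_{f_j}$ are nonempty with disjoint ranges, and $\|c\|\leq b$ on all of them.
This contradicts the last statement of Lemma \ref{l:depth}.
\end{proof}

\begin{corollary}
Let $\Lambda$ be as in Theorem \ref{t:counter}, and let $\Gamma$ be a row-finite graph of rank at most $k$.
There is no diagonal-preserving isomorphism of $C^*(\Lambda)\otimes\cK$ onto $C^*(\Gamma)\otimes\cK$.
There is also no diagonal-preserving isomorphism of $C^*(\Lambda)$ onto a corner $PC^*(\Gamma)P$ with $P$ a projection in the diagonal.
\end{corollary}
\begin{proof}
By \cite[Theorem 3.3]{CRST21}, such an isomorphism would give $G_\Lambda\times\cR\cong G_\Gamma\times\cR$, or would identify $G_\Lambda$ with the restriction of $G_\Gamma$ to the support of $P$.
\end{proof}

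The same method shows that the matrix $M$ in Theorem \ref{t:desing} cannot be replaced by the identity, even for very simple tame graphs.

\begin{proposition}\label{p:basis}
Let $\Lambda$ be the $2$-graph with one vertex, blue loops $e_j$ for $j\in\Z$, one red loop $f$, and relations $fe_j=e_{j+1}f$.
It is tame and finitely aligned.
There is no isomorphism of $G_\Lambda$ onto an open restriction of $G_\Gamma$, with $\Gamma$ a row-finite $2$-graph without sources, under which the degree cocycles are cohomologous.
\end{proposition}
\begin{proof}
There is one red path of each length, so $\Lambda$ is tame.
A blue edge and $f$ have exactly one minimal common extension, so $\Lambda$ is finitely aligned by the argument given for $\Lambda_2$.

Suppose that such an isomorphism exists.
Since $X$ is compact, there is $b$ with $\|c_\lambda(x)-d(\lambda)\|\leq b$ for all $\lambda$ and $x$.
In particular, $c_\lambda\geq-b\one$.
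Choose $L$ with $L\one\in D(f)\cap D(e_0)$.
By Lemma \ref{l:depth}(1) and induction, $(L+b)\one\in D(f^l)$ for all $l\geq1$.
Applying \eqref{e:rule} to $f^le_{-l}=e_0f^l$ gives $(L+2b)\one\in D(e_{-l})$ for all $l\geq1$.
The bisections $S_{e_{-l}}$ are distinct and $\|c\|\leq b+1$ on them, which contradicts Lemma \ref{l:depth}.
\end{proof}

\end{document}
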